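\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\title{On fooling sets and the parameterized complexity\\ of token sliding on bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of {\sc Token Sliding} consists of a graph and two independent sets of size $k$. The question is whether tokens placed on the first set can be brought to the second by sliding them along edges, one at a time, so that the occupied set is always independent. Bartier, Bousquet, Dallard, Lomer, and Mouawad proved that this problem is W[1]-hard parameterized by $k$ on bipartite graphs, through a long case analysis of shortest reconfiguration sequences. We give a short proof. It rests on one invariant: the edges along which the tokens last slid form a fooling set. In the graph we construct, a fooling set contains few edges outside the gadgets, so a count replaces the case analysis.
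\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two solutions of a combinatorial problem are linked by a chain of small changes, each of which yields another solution. To prove such a problem hard, one has to control every chain of changes, including those that the reduction was not designed for. This is often where most of the work lies. The surveys~\cite{Nishimura,Survey} give an overview of the area.

\paragraph*{Independent Set Reconfiguration.}
Hearn and Demaine~\cite{HD} introduced {\sc Token Sliding} and showed that it is PSPACE-complete. The problem can be solved in polynomial time on trees~\cite{Trees} and on bipartite permutation graphs~\cite{FHOU}, but Lokshtanov and Mouawad~\cite{LM} proved that it is PSPACE-complete on bipartite graphs. When the parameter is the number of tokens, it is XL-complete in general~\cite{BGS} and fixed-parameter tractable on graphs of girth at least five~\cite{Girth5}. The main theorem of Bartier et al.~\cite{BBDLM} states that it is W[1]-hard on bipartite graphs. We are not aware of any other proof of that theorem.

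In general graphs, a reduction can keep each token in its own gadget by making the gadgets cliques. Bipartite graphs do not allow this, and a token may leave its gadget along an edge that was only meant to express a constraint. Bartier et al.\ deal with this by defining well-organized configurations and sorting the moves that destroy them into three types. They then determine where every token can go after a move of each type, in order to exclude such moves from a shortest sequence.

\paragraph{Our result.}
We reprove the theorem without excluding any move. Let each token remember the last edge it slid along. Two remembered edges can neither meet nor be opposite edges of a $4$-cycle, because one of the two tokens stood still while the other made its last slide. In the language of communication complexity, these edges form a \emph{fooling set}. Our graph is made of stars, with one token per star, and a fooling set contains only $O(k)$ of the edges between stars, where $k$ is the size of the clique sought. If each star is repeated more often than that, then at all times some copy of it contains a remembered edge. A clique can be read from these edges. The only result we use without proof is the W[1]-hardness of {\sc Multicolored Clique}.

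Several ingredients come from earlier work. Selecting vertices and edges in separate gadgets is the standard method of Fellows et al.~\cite{FHRV}. Forcing two choices to agree by a biclique minus a matching is already done in~\cite{BBDLM}. Repeating gadgets so that a few irregular choices cannot affect all copies is an idea we take from Scheffler's reduction for Grundy domination~\cite{Scheffler}. The bound in Lemma~\ref{lem:count} is an elementary instance of the fact that matrices of small rank have small fooling sets~\cite{DHS}. Finally, our invariant is related to a lemma of Fox-Epstein et al.~\cite{FHOU}: in a bipartite graph, if no token is stuck forever, then all tokens can be brought to one side using at most one slide each.

Our reduction uses $\Theta(k^3)$ tokens, whereas that of~\cite{BBDLM} uses $4k+2$. This makes no difference for W[1]-hardness, but the original reduction gives a better running time lower bound under the Exponential Time Hypothesis.

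\begin{question}
Can the fooling set invariant be used to analyze a reduction with $O(k)$ tokens?
\end{question}

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$.

\paragraph{Graphs.}
All graphs are finite and simple. A \emph{star} consists of a \emph{center} joined to one or more \emph{leaves}. We keep these names after further edges have been added between stars. In {\sc Multicolored Clique}, the input is a graph $G$, an integer $k\ge 2$, and a partition of $V(G)$ into nonempty sets $V_1,\dots,V_k$. One must decide whether $G$ has a \emph{multicolored clique}, that is, a clique with one vertex in each $V_i$. This problem is W[1]-hard parameterized by $k$~\cite{FHRV,Pietrzak}.

\paragraph{Reconfiguration.}
We picture an independent set as having one token on each of its vertices. A \emph{slide} moves one token along an edge to an unoccupied vertex, and it is allowed only if the new occupied set is independent. A succession of slides is a \emph{reconfiguration sequence}. Given a graph and independent sets $I_s$ and $I_e$ of equal size, {\sc Token Sliding} asks whether some reconfiguration sequence leads from $I_s$ to $I_e$.

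\section{{\sc Token Sliding} on bipartite graphs}

\begin{theorem}[Bartier et al.~\cite{BBDLM}]\label{thm:main}
Parameterized by the number of tokens, {\sc Token Sliding} is W[1]-hard on bipartite graphs.
\end{theorem}

Fix an instance $(G,k,(V_1,\dots,V_k))$ of {\sc Multicolored Clique}. Section~\ref{sec:construction} builds an instance $(G',I_s,I_e)$ of {\sc Token Sliding} and turns a multicolored clique into a reconfiguration sequence. Section~\ref{sec:selected} derives the converse from one lemma, which is proved in Section~\ref{sec:clash}.

\subsection{Construction of $G'$}\label{sec:construction}

Let $V_0:=\{\sigma,\tau\}$ consist of two new elements, and let $\alpha:=3k+5$. We start from disjoint stars with labeled leaves, arranged in \emph{groups} of $\alpha$ identical stars.
\begin{itemize}
\item For $0\le i\le k$, the group $X_i$ consists of $\alpha$ \emph{vertex stars}. Each has one leaf labeled $v$ for every $v\in V_i$.
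\item For $1\le i<j\le k$, the group $Y_{ij}$ consists of $\alpha$ \emph{edge stars}. Each has one leaf labeled $\{u,v\}$ for every edge $uv$ of $G$ with $u\in V_i$ and $v\in V_j$. Each also has a \emph{start leaf} labeled $\{\sigma\}$ and an \emph{end leaf} labeled $\{\tau\}$.
\end{itemize}
Thus a label in an edge star is a set with at most one element in each of $V_0,\dots,V_k$. The total number of stars is $k':=\alpha\bigl(k+1+\binom{k}{2}\bigr)$. Besides the \emph{star edges}, the graph $G'$ has two kinds of edges (see Figure~\ref{fig:stars}).
\begin{enumerate}
\item A \emph{center edge} joins the center of each vertex star to the center of each edge star.
\item A \emph{conflict edge} joins a leaf labeled $v\in V_i$ of a vertex star to a leaf labeled $F$ of an edge star whenever $F$ contains an element of $V_i$ other than $v$.
\end{enumerate}
Let $L$ consist of the centers of the vertex stars and the leaves of the edge stars, and let $R$ consist of all other vertices. Every edge joins $L$ to $R$, so $G'$ is bipartite.

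\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  center/.style={circle,draw,inner sep=3pt},
  leaf/.style={draw,rounded corners,minimum height=5.5mm,minimum width=6mm,inner sep=2pt,font=\small},
  token/.style={leaf,fill=black!15}]
\node[center,label=above:{star of $X_0$}] (c0) at (1,3) {};
\node[center,label=above:{star of $X_1$}] (c1) at (5,3) {};
\node[center,label=below:{star of $Y_{12}$}] (d) at (3,-0.7) {};
\node[token] (x1) at (0.2,2) {$\sigma$};
\node[leaf]  (x2) at (1.7,2) {$\tau$};
\node[token] (x3) at (4.3,2) {$u$};
\node[leaf]  (x4) at (5.8,2) {$u'$};
\node[token] (y1) at (0.2,0.7) {$\{\sigma\}$};
\node[leaf]  (y2) at (1.7,0.7) {$\{\tau\}$};
\node[leaf]  (y3) at (4.3,0.7) {$\{u,v\}$};
\node[leaf]  (y4) at (5.8,0.7) {$\{u',v\}$};
\draw (c0)--(x1) (c0)--(x2) (c1)--(x3) (c1)--(x4);
\draw (d)--(y1) (d)--(y2) (d)--(y3) (d)--(y4);
\draw[very thick] (c0) to[out=0,in=100] (d);
\draw[very thick] (c1) to[out=180,in=80] (d);
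\draw[dashed] (x1)--(y2) (x2)--(y1) (x3)--(y4) (x4)--(y3);
\end{tikzpicture}
\caption{Three stars of $G'$ when $V_1=\{u,u'\}$, $V_2=\{v\}$, and $uv,u'v\in E(G)$. Center edges are thick and conflict edges are dashed. The shaded leaves belong to $I_s$ if $w_1=u$.}
\label{fig:stars}
\end{figure}

\paragraph{The initial and target sets.}
Choose any $w_i\in V_i$ for each $i\in[k]$. The set $I_s$ consists of all start leaves and all leaves labeled $\sigma,w_1,\dots,w_k$. The set $I_e$ consists of all end leaves and all leaves labeled $\tau,w_1,\dots,w_k$. The leaves adjacent to a start leaf are exactly those labeled $\tau$, and the leaves adjacent to an end leaf are exactly those labeled $\sigma$. Hence $I_s$ and $I_e$ are independent. Each has one leaf in every star, so there are $k'$ tokens.

\begin{lemma}\label{lem:forward}
If $G$ has a multicolored clique, then some reconfiguration sequence leads from $I_s$ to $I_e$.
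\end{lemma}

\begin{proof}
A center is adjacent only to its own leaves and to other centers. So when each star holds one token and all tokens are on leaves, any token can slide to its center, and from there to any leaf of its star that is not adjacent to another token. Let $v_1\in V_1,\dots,v_k\in V_k$ form a clique. We move the tokens in this way, one at a time, in five rounds.
\begin{enumerate}
\item For all $i\in[k]$, the tokens of $X_i$ go to the leaves labeled $v_i$.
\item For all $i<j$, the tokens of $Y_{ij}$ go to the leaves labeled $\{v_i,v_j\}$.
\item The tokens of $X_0$ go to the leaves labeled $\tau$.
\item The tokens of all edge stars go to the end leaves.
\item For all $i\in[k]$, the tokens of $X_i$ return to the leaves labeled $w_i$.
\end{enumerate}
No conflict edge blocks a move. In rounds 1, 3, and 5, the labels occupied in the edge stars contain no element of the set $V_i$ concerned. In rounds 2 and 4, the new label is a subset of $\{v_1,\dots,v_k\}$ or equals $\{\tau\}$, and so it agrees with the labels then occupied in the vertex stars.
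\end{proof}

\subsection{Selected leaves}\label{sec:selected}

From now on, fix an arbitrary reconfiguration sequence from $I_s$ to $I_e$ and follow the tokens individually. At a given time, the \emph{trace} of a token is the edge along which it last slid. If it has not yet moved, its trace is the star edge at its initial leaf. A token always lies on an endpoint of its trace, and a slide changes only the trace of the sliding token. We say that a leaf is \emph{selected} if its star edge is the trace of some token. That token may be on the leaf or on the center.

\begin{lemma}\label{lem:selected}
At every time, the selected leaves are pairwise non-adjacent, and every group contains a selected leaf.
\end{lemma}

We first show how this lemma gives the converse of Lemma~\ref{lem:forward}.

\begin{lemma}\label{lem:converse}
If some reconfiguration sequence leads from $I_s$ to $I_e$, then $G$ has a multicolored clique.
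\end{lemma}

\begin{proof}
Initially every start leaf is selected. At the end none is, since $I_e$ contains no start leaf and no center. Consider the first slide after which no start leaf is selected. Just before it, some start leaf $y$ is selected. By Lemma~\ref{lem:selected}, so is some leaf $x$ of $X_0$ that is not adjacent to $y$. The label of $x$ is therefore $\sigma$. The slide changes only one trace, which must be the star edge of $y$, so $x$ stays selected. Since $x$ is adjacent to every end leaf, Lemma~\ref{lem:selected} shows that just after the slide no end leaf is selected either.

We apply Lemma~\ref{lem:selected} once more at that time. For each $i\in[k]$, pick a selected leaf $x_i$ of $X_i$ and let $v_i\in V_i$ be its label. For $1\le i<j\le k$, the group $Y_{ij}$ contains a selected leaf. It is neither a start leaf nor an end leaf, so its label is an edge of $G$ between $V_i$ and $V_j$. It is adjacent to neither $x_i$ nor $x_j$, so this edge is $v_iv_j$. Hence $\{v_1,\dots,v_k\}$ is a multicolored clique.
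\end{proof}

\subsection{Fooling sets}\label{sec:clash}

It remains to prove Lemma~\ref{lem:selected}. In this subsection we write each edge of $G'$ as $ab$ with $a\in L$ and $b\in R$. Two edges $ab$ and $a'b'$ \emph{clash} if both $ab'$ and $a'b$ are edges. In particular, edges with a common endpoint clash, and every edge clashes with itself. A \emph{fooling set} is a set of edges in which no two distinct edges clash.

\begin{observation}\label{obs:stars}
Star edges of two different stars clash if and only if their leaves are adjacent.
\end{observation}

\begin{proof}
If the stars are of the same kind, then the leaves lie on the same side and are not adjacent. The edges do not clash either, since no center is adjacent to a leaf of another star. If the stars are of different kinds, then clashing means that the two centers are adjacent and the two leaves are adjacent. The centers always are.
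\end{proof}

\begin{lemma}\label{lem:invariant}
At every time, the traces of distinct tokens do not clash.
\end{lemma}

\begin{proof}
This holds initially by Observation~\ref{obs:stars}, since $I_s$ is independent and has one leaf per star. Suppose that a token slides along $ab$, and let $a'b'$ be the trace of any other token. That token stays on $a'$ or on $b'$ during the slide. The occupied set is independent both before and after the slide, so its position is adjacent to neither $a$ nor $b$. Hence $a'b$ or $ab'$ is not an edge, and the new trace $ab$ does not clash with $a'b'$. No other trace changes.
\end{proof}

\begin{lemma}\label{lem:count}
A fooling set of $G'$ contains at most $3k+4$ edges that are not star edges.
\end{lemma}

\begin{proof}
Any two center edges clash, so a fooling set contains at most one of them. Every conflict edge has an endpoint in one of the $k+1$ groups $X_i$. It thus suffices to show that each $X_i$ accounts for at most three conflict edges of the fooling set.

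Let $a_1b_1,\dots,a_qb_q$ be these edges. Let $v_p\in V_i$ be the label of $b_p$, and let $u_p$ be the unique element of $V_i$ in the label of $a_p$. For all $p,r\in[q]$, the pair $a_pb_r$ is an edge if and only if $u_p\ne v_r$. In particular $u_p\neq v_p$. As no two of our edges clash, we have
\begin{equation}\label{eq:pairs}
u_p=v_r\quad\text{or}\quad u_r=v_p\qquad\text{whenever } p\ne r.
\end{equation}
The labels $v_1,\dots,v_q$ are therefore distinct, since $v_p=v_r$ would give $u_p=v_p$ or $u_r=v_r$. So each $p$ has at most one $r$ with $u_p=v_r$, and there are at most $q$ such ordered pairs $(p,r)$. By~\eqref{eq:pairs} there are at least $\binom q2$. Thus $\binom q2\le q$, which gives $q\le 3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selected}]
By Lemma~\ref{lem:invariant}, the traces are $k'$ pairwise disjoint edges that form a fooling set. Each star therefore contains at most one trace, and the selected leaves are pairwise non-adjacent by Observation~\ref{obs:stars}. By Lemma~\ref{lem:count}, at least $k'-(3k+4)$ traces are star edges. Hence at most $3k+4$ of the $k'$ stars have no selected leaf. Every group has $3k+5$ stars, so it contains a selected leaf.
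\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G'$ is bipartite, the instance $(G',I_s,I_e)$ can be built in polynomial time, and its number of tokens $k'=O(k^3)$ depends only on $k$. By Lemmas~\ref{lem:forward} and~\ref{lem:converse}, it is a yes-instance exactly when $G$ has a multicolored clique.
\end{proof}

\end{document}
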